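\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\zb}{{\bar z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Weil-Petersson Symplectic Form]{A Local Computation of the Weil-Petersson Symplectic Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a family of hyperbolic metrics on a surface we attach, by a local rule, a Beltrami differential that need not be harmonic but still computes the Weil-Petersson symplectic form. This gives a short proof of Wolpert's formula: each collar contributes $d\ell\wedge d\tau$, and each pair of pants contributes zero by symmetry. The proof covers cusps and cone angles up to and including $\pi$. It does not use the duality of twists and lengths, the K\"ahler property, or Goldman's theorem.
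\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Hermitian metric that Weil \cite{weil} defined on Teichm\"uller space in 1958 is hard to evaluate, because a tangent vector must first be replaced by its harmonic representative. Ahlfors \cite{ahl} proved that the metric is K\"ahler. Between 1982 and 1985 Wolpert \cite{w82,w83,w85} found that its K\"ahler form has constant coefficients in Fenchel-Nielsen coordinates. Axelsson and Schumacher \cite{as} extended this to weighted punctured Riemann surfaces, replacing Poincar\'e series by integrals along geodesics. Both proofs compute the variation of a length and the infinitesimal twist, and conclude that the two are dual. The coefficients of $d\ell^j\wedge d\ell^k$ need a further argument, in which the K\"ahler property is used to pass to a surface with a global reflection.

Other proofs treat the form given by the cup product, or by Atiyah-Bott reduction, on the space of flat $PSL(2,\R)$-connections. Goldman's theorem \cite{gold} then identifies it with the Weil-Petersson form. Saad, Shenker and Stanford \cite[Section~3.3.2]{sss} evaluate this form on a collar, and Alekseev and Meinrenken \cite{am} prove a Wolpert formula for it that allows ideal boundary. Kawazumi \cite{kaw} localizes it near the pants curves by an explicit cocycle. Ablondi \cite{abl} avoids closedness by using the reflections of the individual pairs of pants. A further proof, by Le Guilloux \cite{leg}, pairs the Poincar\'e series that represent the gradients of the twist parameters.

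Our purpose is to obtain the formula directly from the definition of the metric. Consider compact Riemann surfaces of genus $p$ with $n\geq0$ punctures, carrying fixed weights $a_1,\dots,a_n\in[1/2,1]$ with $2p-2+\sum a_k>0$. Each has a unique conformal metric of curvature $-1$ with cone angle $2\pi(1-a_k)$ at the $k$-th puncture, where angle zero means a cusp \cite{ht}. These metrics define the Weil-Petersson form $\omega^{WP}$ on the Teichm\"uller space. A pants decomposition gives Fenchel-Nielsen coordinates $\ell^j,\tau^j$, where $1\leq j\leq N=3p-3+n$ (see \cite{zhang}, and also \cite{dp,twz}). Local holomorphic coordinates are denoted by $s^\kappa$.

\begin{theorem}[Wolpert; Axelsson and Schumacher]\label{th:main}
For all such weights and every pants decomposition,
\begin{equation}\label{eq:main}
\omega^{WP}= i\,G^{WP}_{\kappa\bar\lambda}\,ds^\kappa\wedge ds^{\bar\lambda}=\sum_{j=1}^N d\ell^j\wedge d\tau^j .
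\end{equation}
\end{theorem}

The proof runs as follows. A family of hyperbolic metrics is locally generated by a vector field. We replace this field by the Hamiltonian field of half its curl and apply $\ol\pt$. The result is a global Beltrami differential $\nu$ (Section~\ref{sec:fam}). Integration by parts shows that $\nu$ may be used in place of the harmonic representative in $\omega^{WP}$ (Section~\ref{sec:harm}). The integrand is then odd on each pair of pants and elementary on each collar (Section~\ref{sec:comp}). Punctures require one cut-off estimate, the same for cone points and cusps (Section~\ref{sec:cone}). Apart from the facts needed to state the theorem, we use only calculus on manifolds, the Riesz representation theorem and interior regularity for the Laplacian.

The use of reflections goes back to Wolpert, and the separate treatment of collars and symmetric pants comes from the works on the Goldman form cited above. The analytic step is closest to Bonsante and Seppi \cite{bs}, who compute the Weil-Petersson form on Codazzi tensors in order to reprove Goldman's theorem, also with cone points. Our operators $L$ and $D$ correspond to the trace and the trace-free part of the Codazzi tensor $\operatorname{Hess}f-fg$. Proposition~\ref{pr:local} is a version of their computation, and the splitting in its proof is that of Oliker and Simon \cite{os}. We prove what we need of both. What we add is the local rule that produces $\nu$ from the family of metrics. It makes holonomy and twisted cohomology unnecessary, and it passes every local symmetry of the family on to $\nu$.

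The geodesic integral formulas of \cite{as} are not used in the proof. We recover them afterwards, in Section~\ref{sec:geod}, together with the length formula for K\"ahler-Einstein manifolds.

\begin{theorem}[Axelsson and Schumacher]\label{th:int}
Let $\gamma_j$ be the $j$-th geodesic of the decomposition, $\varphi$ a holomorphic quadratic differential with at most simple poles at the punctures, and $\mu_\kappa$ the harmonic representative of $\pt/\pt s^\kappa$. Then
\begin{equation}\label{eq:int}
\Big(\frac{\pt}{\pt\tau^j},\varphi\Big)=\frac i2\int_{\gamma_j}\varphi,
\qquad
\frac{\pt\ell^j}{\pt s^\kappa}=\frac12\int_{\gamma_j}\mu_\kappa .
\end{equation}
\end{theorem}

\section{Families of hyperbolic metrics}\label{sec:fam}

Let $X$ be one of our surfaces, with the punctures removed. In a holomorphic coordinate $z=x+iy$ we write its metric as $g=g(z)|dz|^2$ and put $dA=dx\,dy$. Subscripts $z,\zb,x,y$ denote derivatives. The curvature condition is
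\begin{equation}\label{eq:curv}
(\log g)_{z\zb}=g/2 .
\end{equation}
(Rescaling the metric multiplies both sides of \eqref{eq:main} by the same factor.)

We recall the definition of $\omega^{WP}$ (cf.\ \cite{hub,st}). The cotangent space of the Teichm\"uller space at $X$ is the space $Q(X)$ of holomorphic quadratic differentials with at most simple poles at the punctures. A Beltrami differential $\mu$ \emph{represents} the tangent vector
$$
\varphi\longmapsto(\mu,\varphi)=\int_X\mu\,\varphi\,dA,\qquad \varphi\in Q(X).
$$
This is the tangent vector of any path of complex structures with Beltrami coefficients $t\mu+o(t)$. Every tangent vector has exactly one \emph{harmonic} representative, that is, one with $g\bar\mu\in Q(X)$. If $\mu_1,\mu_2$ are the harmonic representatives of $u_1,u_2$, then $G^{WP}(u_1,u_2)=\int_X\mu_1\bar\mu_2\,g\,dA$, so that
\begin{equation}\label{eq:wp}
\omega^{WP}(u_1,u_2)=-2\Im\int_X\mu_1\bar\mu_2\,g\,dA .
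\end{equation}

By a \emph{deformation} we mean a smooth family $g_t$ of metrics of curvature $-1$ on $X$, defined for small real $t$, with $g_0=g$ and with $g_t=g$ outside a fixed compact set. Comparing normal coordinates for $g_t$ and $g$, we can write $g_t=\zeta_t^*g$ near any point, where the $\zeta_t$ are local diffeomorphisms, smooth in $t$, with $\zeta_0=\mathrm{id}$. We call the local vector field $v=\frac{d}{dt}\big|_{0}\zeta_t$ a \emph{velocity} of the deformation, and identify it with its $\pt/\pt z$-component. Differentiation gives
\begin{equation}\label{eq:lie}
\frac{d}{dt}\Big|_{0}g_t=2\Re\big((gv)_z\big)\,|dz|^2+2\Re\big(g\,v_\zb\,d\zb^2\big).
\end{equation}
Two velocities differ by a Killing field, that is, a field for which the right-hand side vanishes. Since $z\circ\zeta_t$ is a holomorphic coordinate for $g_t$, the tangent vector of the deformation is represented by $v_\zb$.

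The \emph{rotation} of a vector field $v$ is half its curl, namely the function
$$
f=\Im\frac{(gv)_z}{g}=\Im\big(v_z+(\log g)_z\,v\big).
$$
To any real function $f$ we assign a vector field, a Beltrami differential and a real function:
$$
Hf=\frac{2if_\zb}{g},\qquad Df=(Hf)_\zb,\qquad Lf=\frac{4f_{z\zb}}{g}-2f=\Delta f-2f .
$$
Here $Hf$ is the gradient of $f$ turned through a right angle.

\begin{lemma}\label{le:killing}
If $v$ is a local Killing field with rotation $f$, then $v=Hf$, $Df=0$ and $Lf=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:lie} we have $v_\zb=0$ and $v_z+(\log g)_zv=if$. Apply $\pt_\zb$ to the second equation. By \eqref{eq:curv} we get $gv/2=if_\zb$, that is, $v=Hf$. Hence $Df=v_\zb=0$, and $if=(gv)_z/g=2if_{z\zb}/g$, which says $Lf=0$.
\end{proof}

Now let $v$ be a velocity of a deformation and $f$ its rotation. Both exist only locally. By the lemma, however, $v-Hf$, $Df$ and $Lf$ do not depend on the choice of $v$. They are therefore defined on all of $X$. They have compact support, since we may take $v=0$ near the punctures.

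\begin{definition}
The Beltrami differential of the deformation $g_t$ is $\nu=Df$.
\end{definition}

The difference $v_\zb-\nu=(v-Hf)_\zb$ annihilates $Q(X)$ by Stokes' theorem. So $\nu$ represents the tangent vector of the deformation.

\section{Application to the Weil-Petersson form}\label{sec:harm}

\begin{proposition}\label{pr:local}
Let two deformations have tangent vectors $u_1,u_2$ and Beltrami differentials $\nu_1=Df_1$, $\nu_2=Df_2$. Then
\begin{equation}\label{eq:local}
\omega^{WP}(u_1,u_2)=-2\Im\int_X\nu_1\bar\nu_2\,g\,dA .
\end{equation}
\end{proposition}

\begin{proof}
For any real function $f$ we have $g\,Df=2i\big(f_{\zb\zb}-(\log g)_\zb f_\zb\big)$, and so, by \eqref{eq:curv},
\begin{equation}\label{eq:codazzi}
(g\,Df)_z=2i\Big(f_{z\zb\zb}-(\log g)_\zb f_{z\zb}-\frac g2f_\zb\Big)=\frac i2\,g\,(Lf)_\zb .
\end{equation}

The function $Lf_1$ is smooth with compact support. Apply the Riesz representation theorem in the completion of $C_c^\infty(X,\R)$ for the squared norm $\int_X(|\nabla w|^2+2w^2)\,g\,dA$. It gives a real function $w$ \emph{on all of $X$}, with finite Dirichlet integral, such that
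$$
Lw=Lf_1 .
$$
By elliptic regularity $w$ is smooth. Put $\mu_1=\nu_1-Dw$. By \eqref{eq:codazzi} the quadratic differential $g\bar\mu_1$ is holomorphic on $X$. Moreover
\begin{equation}\label{eq:ends}
g\bar\mu_1\in Q(X),\qquad (Dw,\varphi)=0\quad\text{for all }\varphi\in Q(X).
\end{equation}
For compact $X$ this needs only Stokes' theorem. With punctures it is Lemma~\ref{le:ends} below, since $\mu_1=-Dw$ near them. Thus $\mu_1$ is the harmonic representative of $u_1$.

All representatives of $u_2$ have the same pairing with $g\bar\mu_1$. Hence the integral in \eqref{eq:wp} equals
$$
\int_X\mu_1\bar\nu_2\,g\,dA=\int_X\nu_1\bar\nu_2\,g\,dA-\int_XDw\;\bar\nu_2\,g\,dA .
$$
Since $\nu_2$ and $Lf_2$ have compact support, we may integrate by parts. The conjugate of \eqref{eq:codazzi} gives
\begin{align*}
\int_XDw\;\bar\nu_2\,g\,dA&=-\int_X\frac{2iw_\zb}{g}\,(g\bar\nu_2)_\zb\,dA\\
&=-\int_Xw_\zb\,(Lf_2)_z\,dA=\int_Xw_{z\zb}\,Lf_2\,dA .
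\end{align*}
This number is real, and \eqref{eq:local} follows.
\end{proof}

\section{Computation in Fenchel-Nielsen coordinates}\label{sec:comp}

We recall how the coordinates describe the surface. The geodesics $\gamma_1,\dots,\gamma_N$ cut $X$ into pairs of pants, in which punctures may take the place of boundary curves. Each pair of pants consists of two copies of a hyperbolic polygon, glued along three \emph{seams}. The polygon is a right-angled hexagon, except that the side belonging to a puncture of weight $a$ is replaced by a vertex of angle $\pi(1-a)$. It is determined by the boundary lengths and depends smoothly on them. Exchanging the two copies is an orientation reversing isometry $\sigma$. (The polygon collapses if two of its vertices have weight $1/2$. This case is covered in Section~\ref{sec:cone}.)

For small $\delta>0$ the geodesics have disjoint collars. Omitting the index $j$, we write a collar as
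$$
C=\{z=x+iy\;;\ x\in\R/\ell\Z,\ |y|\leq\delta\},\qquad g=\frac{|dz|^2}{\cos^2y}.
$$
A seam on the side $y<0$ ends at $x=0$, and a seam on the side $y>0$ ends at $x=\tau$. So twists to the right count as positive, and the reflections on the two sides are $x\mapsto-x$ and $x\mapsto2\tau-x$. Removing the open collars leaves slightly smaller pairs of pants $P$, each preserved by its own reflection $\sigma$. Fix a smooth function $h(y)$ that equals $0$ near the lower edge of the collar and $1$ near the upper edge.

\begin{lemma}\label{le:family}
Every tangent vector $u$ belongs to a deformation $g_t$ such that
\begin{itemize}
\item[(i)] $\sigma^*g_t=g_t$ on each $P$;
\item[(ii)] on each collar, $v=\lambda x+c\,h(y)$ is a velocity, where
$$
\lambda=d\ell(u)/\ell,\qquad c=d\tau(u)-\lambda\tau .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_t$ be the surface with coordinates $\ell_t=\ell+t\,d\ell(u)$ and $\tau_t=\tau+t\,d\tau(u)$. We obtain $g_t$ by pulling back its metric under a diffeomorphism $X\to X_t$. On a collar we use the map $z\mapsto z+t(\lambda x+c\,h(y))$, which gives (ii). Near the two edges this map is
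$$
x\mapsto(1+t\lambda)x\qquad\text{and}\qquad x\mapsto\tau_t+(1+t\lambda)(x-\tau),
$$
so it commutes there with the reflections. Near a puncture we use the isometry that matches the seams. It also commutes with the reflections.

It remains to extend these maps over $P$. The corresponding pieces $P_t\subset X_t$ form a smooth family, on whose total space $\sigma$ acts. Near the boundary and the punctures, our maps define a $\sigma$-invariant lift of $d/dt$ to this total space. Extend the lift by a partition of unity and average it with its image under $\sigma$. Its flow is already given outside a compact subset of the interior of $P$, so it exists for small $t$. This flow extends our maps to diffeomorphisms $P\to P_t$ commuting with $\sigma$, which gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose deformations for $u_1$ and $u_2$ as in Lemma~\ref{le:family}. We evaluate \eqref{eq:local} piece by piece.

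\smallskip
\emph{Pairs of pants.} Use a coordinate $z$ near a point of $P$ and the coordinate $\ol{z\circ\sigma}$ near its mirror image, so that $\sigma$ becomes complex conjugation. If $v(z)$ is a velocity at the point, then by (i) the field $\ol{v(\zb)}$ is a velocity at the mirror image. Its rotation is $-f(\zb)$, and $D$ applied to this function is $\ol{\nu(\zb)}$. Therefore the function $\Im(\nu_1\bar\nu_2)$ changes sign under $\sigma$. Since $\sigma$ preserves area, $P$ contributes zero.

\smallskip
\emph{Collars.} Here $(\log g)_z=-i\tan y$, so the rotation of $v=\lambda x+c\,h$ is
$$
f=-(\lambda x+c\,h)\tan y-\tfrac12\,c\,h' .
$$
Hence
$$
Hf=(if_x-f_y)\cos^2y=\lambda\,(x-i\sin y\cos y)+c\,\tilde h(y),
$$
where $\tilde h=h+h'\sin y\cos y+\frac12h''\cos^2y$. Like $h$, the function $\tilde h$ is real and runs from $0$ to $1$. Applying $\pt_\zb=\frac12(\pt_x+i\pt_y)$, we find
$$
\nu=\lambda\cos^2y+\tfrac i2\,c\,\tilde h'(y).
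$$
Thus $-2\Im(\nu_1\bar\nu_2)\,g=(\lambda_1c_2-\lambda_2c_1)\,\tilde h'(y)$, and the integral over $C$ is
$$
\ell\,(\lambda_1c_2-\lambda_2c_1)=d\ell(u_1)\,d\tau(u_2)-d\ell(u_2)\,d\tau(u_1).
$$
Summing over the collars gives \eqref{eq:main}.
\end{proof}

Two ingredients of the proofs in \cite{w85,as} are now consequences of \eqref{eq:main}. The first is due to Ahlfors \cite{ahl} and, for conical metrics, to Schumacher and Trapani \cite{st}.

\begin{corollary}\label{cor:dual}
The form $\omega^{WP}$ is closed, and $\omega^{WP}(\,\cdot\,,\pt/\pt\tau^j)=d\ell^j$.
\end{corollary}

\section{Integrals along closed geodesics}\label{sec:geod}

This section is not needed for Theorem~\ref{th:main}. For a closed geodesic $\gamma$ with unit speed parameterization $z(t)$ one sets
$$
\int_\gamma\varphi=\int_0^\ell\varphi\,\dot z^2\,dt,\qquad \int_\gamma\mu=\int_0^\ell g\,\mu\,\dot{\zb}^2\,dt .
$$

\begin{proof}[Proof of Theorem~\ref{th:int}]
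The twist along $\gamma_j$ has velocity $h(y)$ on the collar and leaves the metric unchanged elsewhere. So it is represented by $\frac i2h'(y)$. By Cauchy's theorem $\int_0^\ell\varphi(x+iy)\,dx=\int_{\gamma_j}\varphi$ for every $y$, and integration against $\frac i2h'(y)\,dy$ gives the first formula. If $u$ has harmonic representative $\mu$, then Corollary~\ref{cor:dual}, \eqref{eq:wp} and the first formula give
$$
d\ell^j(u)=2\Im\Big(\frac{\pt}{\pt\tau^j},\,g\bar\mu\Big)=\Re\int_{\gamma_j}\mu .
$$
The complex linear part of this equation is the second formula.
\end{proof}

In \cite{as} the length formula is proved in every dimension. We use the same lift of tangent vectors as that paper, due to Siu \cite{siu} and Schumacher \cite{sch}, but differentiate only the metric.

\begin{theorem}[Axelsson and Schumacher]
Let $\cX\to S$ be a holomorphic family of compact, canonically polarized manifolds, with K\"ahler-Einstein metrics $g_{\alpha\bar\beta}\,dz^\alpha dz^{\bar\beta}$ of Ricci curvature $-1$. Let $\gamma_s$ be a smooth family of closed geodesics in the fibers, of lengths $\ell(s)$, and let $A$ be the harmonic representative of the Kodaira-Spencer class of $\pt/\pt s^\kappa$. Then
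$$
\frac{\pt\ell}{\pt s^\kappa}=\frac12\int_{\gamma_s}A_{\bar\beta\bar\delta}\,\dot z^{\bar\beta}\dot z^{\bar\delta}\,dt ,
$$
where $t$ is arc length.
\end{theorem}

\begin{proof}
We may take $S$ to be a disk with coordinate $s$. With $\Phi=\log\det(g_{\alpha\bar\beta})$, the Einstein condition is $g_{\alpha\bar\beta}=\pt_\alpha\pt_{\bar\beta}\Phi$. The form $i\pt\ol\pt\Phi$ is defined on all of $\cX$. Let $\xi=\pt_s+b^\alpha\pt_\alpha$ be the lift of $\pt_s$ that is orthogonal to the fibers for this form. Then
\begin{equation}\label{eq:lift}
b_{\bar\beta}=-\pt_{\bar\beta}\pt_s\Phi,\qquad\text{hence}\qquad \nabla_\alpha b_{\bar\beta}=-\pt_sg_{\alpha\bar\beta}.
\end{equation}
The $\ol\pt$-closed tensor $A^\alpha_{\bar\beta}=\pt_{\bar\beta}b^\alpha$ represents the Kodaira-Spencer class, and $A_{\bar\beta\bar\delta}=-\nabla_{\bar\delta}\nabla_{\bar\beta}\,\pt_s\Phi$ is symmetric. The trace of \eqref{eq:lift} reads $\pt_\alpha b^\alpha+b^\alpha\pt_\alpha\Phi=-\pt_s\Phi$. Applying $\pt_{\bar\beta}$ gives $\nabla_\alpha A^\alpha_{\bar\beta}+b_{\bar\beta}=b_{\bar\beta}$. By the symmetry this means $\ol\pt^*A=0$, so $A$ is the harmonic representative.

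By \eqref{eq:lift}, the Lie derivative of the fiber metric along $\xi$ is
$$
(\pt_sg_{\alpha\bar\beta}+\nabla_\alpha b_{\bar\beta})\,dz^\alpha dz^{\bar\beta}+A_{\bar\beta\bar\delta}\,dz^{\bar\beta}dz^{\bar\delta}=A_{\bar\beta\bar\delta}\,dz^{\bar\beta}dz^{\bar\delta}.
$$
Identify nearby fibers by the flow of the real, or the imaginary, part of $\xi$. A closed geodesic is a critical point of length, so its motion has no effect to first order. The derivative of $\ell$ is therefore half the integral of the derivative of the metric, evaluated on the unit tangent. Combining the two real directions gives the formula.
\end{proof}

\section{Weighted punctures: cone points and cusps}\label{sec:cone}

Two points concerning punctures were postponed. The first is \eqref{eq:ends}. In a suitable coordinate centered at a puncture of weight $a$, the metric is the standard cone or cusp,
$$
g(z)=\frac{4(1-a)^2\,|z|^{-2a}}{(1-|z|^{2-2a})^2}\quad(a<1),\qquad g(z)=\frac1{|z|^2\log^2|z|}\quad(a=1).
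$$
Since $a\geq1/2$, in both cases
\begin{equation}\label{eq:growth}
1/g=O(|z|),\qquad(\log g)_\zb=O(1/|z|).
\end{equation}

\begin{lemma}\label{le:ends}
Let $w$ be a smooth real function on $X$ with finite Dirichlet integral, such that $g\,\ol{Dw}$ is holomorphic near the punctures. Then $g\,\ol{Dw}$ has at most simple poles there, and $(Dw,\varphi)=0$ for all $\varphi\in Q(X)$.
\end{lemma}

\begin{proof}
Let $R_\varepsilon$ be the union of the rings $\varepsilon\leq|z|\leq2\varepsilon$ around the punctures. Suppose that $\eta_\varepsilon$ are smooth quadratic differentials with compact support in $X$, and that $(\eta_\varepsilon)_\zb/g$ is supported in $R_\varepsilon$ and is $O(1/\varepsilon)$. Integration by parts and the Cauchy-Schwarz inequality give
$$
|(Dw,\eta_\varepsilon)|=2\,\Big|\int_{R_\varepsilon}w_\zb\,\frac{(\eta_\varepsilon)_\zb}{g}\,dA\Big|
\leq\mathrm{const}\cdot\Big(\int_{R_\varepsilon}|w_\zb|^2\,dA\Big)^{1/2}.
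$$
This tends to $0$ with $\varepsilon$, because the Dirichlet integral is finite. We make two choices of $\eta_\varepsilon$, both admissible by \eqref{eq:growth}. Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.

First expand $g\,Dw=\sum_m c_m\zb^m$ at a puncture, and take $\eta_\varepsilon=\varepsilon^{-2}\chi'(|z|/\varepsilon)\,\zb^kg$ with $k\geq2$. Then $(Dw,\eta_\varepsilon)=c_{-k}\int\chi'(|z|)\,dA$ for all small $\varepsilon$. So $c_{-k}=0$, which is the first assertion. In particular $Dw$ is bounded, by \eqref{eq:growth}.

Next take $\eta_\varepsilon=\chi(|z|/\varepsilon)\,\varphi$ near the punctures and $\eta_\varepsilon=\varphi$ elsewhere. Since $\varphi$ is integrable, $(Dw,\eta_\varepsilon)$ tends to $(Dw,\varphi)$, which is therefore zero.
\end{proof}

The second point is a pair of pants with two punctures of weight $1/2$. It collapses to a segment of length $\ell/2$ between the two cone points, and the geodesic $\gamma$ runs along this segment twice. The pair of pants on the other side of $\gamma$ does not collapse, because $2p-2+\sum a_k>0$. A neighborhood of the segment is the quotient of a standard collar by $z\mapsto-z$. In other words, it is the half collar $0\leq y\leq\delta$ with $x$ and $-x$ identified on $y=0$. The cone points are $z=0$ and $z=\ell/2$, and a seam of the adjacent pair of pants ends at $x=\tau$.

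In this case we take for $P$ the twice punctured disk $0\leq y\leq\delta/2$, with the reflection $\sigma\colon x\mapsto-x$, and for $C$ the annulus $\delta/2\leq y\leq\delta$. The disk depends smoothly on $\ell$ alone. Its reflection fixes both cone points, and the lines $x=0$ and $x=\ell/2$ serve as seams at them. The computation on $C$ did not depend on the range of $y$. So Section~\ref{sec:comp} applies unchanged, and the proof of Theorem~\ref{th:main} is complete for all weights in $[1/2,1]$. The proof of Theorem~\ref{th:int} applies as well, since a simple pole of $\varphi$ at either cone point disappears in the branched coordinate $z$.

\end{document}
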